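# A short proof of Arras's forward-integral formulas for fractional Brownian motion and the Rosenblatt process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arras decomposed the forward integral $\int_a^bF(X_t)\,d^-X_t$ into divergence integrals and explicit trace terms when $X$ is a fractional Brownian motion or a Rosenblatt process. We prove both theorems by one short argument. We truncate the kernel of $X$, apply the ordinary chain rule and Gaussian integration by parts, and remove the truncation by monotone convergence. The argument does not depend on the order of the chaos, so it also gives the formula for every Hermite process.

## 1. Introduction

### The theorems

Let $W$ be a two-sided Brownian motion generating the underlying $\sigma$-field. Write $I_m$ for its multiple Wiener–Itô integrals, $D$ for the Malliavin derivative, and $\delta^m$ for the adjoint of $D^m$. The operators $I_0$, $D^0$ and $\delta^0$ are identities.

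Fix $H\in(\frac12,1)$, $0\le a<b<\infty$ and an integer $q\ge1$. Put

$$
\gamma=\frac{2-2H}{q},\qquad k_t(x)=(t-x)_+^{-(1+\gamma)/2},\qquad \beta=\mathrm{Beta}\Big(\frac{1-\gamma}{2},\gamma\Big),
$$

and define $c>0$ by $q!\,c^2\beta^q=H(2H-1)$. Note that $q\gamma<1$. The *Hermite process* of order $q$ is the continuous version of

$$
X_t=c\,I_q\Big(\int_0^tk_s^{\otimes q}\,ds\Big).
$$

It is fractional Brownian motion for $q=1$ and the Rosenblatt process for $q=2$. The forward integral $\int_a^bF(X_t)\,d^-X_t$ is the limit in probability, as $\varepsilon\downarrow0$, of

$$
J_\varepsilon=\int_a^bF(X_t)\,\frac{X_{(t+\varepsilon)\wedge b}-X_t}{\varepsilon}\,dt .
$$

The following are Theorems 1 and 3 of Arras [1]. The second is the main new result of that paper.

**Theorem A.** *Let $q=1$. Let $F\in C^1(\mathbb R)$ satisfy $|F(x)|,|F'(x)|\le Ce^{\lambda x^2}$ with $0<\lambda<1/(4b^{2H})$. Then $J_\varepsilon$ converges in $L^2(\Omega)$, and*

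$$
\int_a^bF(X_t)\,d^-X_t=c\,\delta\Big(\int_a^bF(X_t)k_t\,dt\Big)+H\int_a^bt^{2H-1}F'(X_t)\,dt .
$$

**Theorem B.** *Let $q=2$. Let $F\in C^2(\mathbb R)$, with $F,F',F''$ of polynomial growth. Put $\sigma=\sqrt{H(2H-1)/2}$ and $l_t=\int_0^t(t-s)^{H-1}k_s\,ds$. Then $J_\varepsilon$ converges in $L^2(\Omega)$, and*

$$
\begin{aligned}
\int_a^bF(X_t)\,d^-X_t={}&c\,\delta^2\Big(\int_a^bF(X_t)k_t^{\otimes2}\,dt\Big)+4c\sigma\,\delta\Big(\int_a^bF'(X_t)I_1(l_t)k_t\,dt\Big)\\
&+H\int_a^bt^{2H-1}F'(X_t)\,dt+\frac H2\kappa_3(X_1)\int_a^bt^{3H-1}F''(X_t)\,dt\\
&+4c\sigma^2\int_a^bI_2(l_t^{\otimes2})F''(X_t)\,dt ,
\end{aligned}
$$

*where $\kappa_3(X_1)=E[X_1^3]$ is the third cumulant.*

In the notation of [1], $\delta=\nabla^*$ and $\delta^2=(\nabla^{(2)})^*$. For $q=2$,

$$
c=\frac{d(H)}{\Gamma(H/2)^2},\quad 4c\sigma=B(H),\quad 4c\sigma^2=C(H),\quad l_t=l^H_{t,t},\quad l_t^{\otimes2}=e^H_{t,t}.
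$$

Arras proves Theorem B for $F\in C^\infty$ with all derivatives of polynomial growth.

Our statement of Theorem A corrects two misprints in [1]. The growth condition needs absolute values. Also, the divergence term is $A(H)(\nabla^{H-1/2})^*(F(X_\cdot))$ with $A(H)=c\,\Gamma(H-\frac12)$. This factor appears in Arras's proof but not in his statement, and the case $F\equiv1$ shows that it is needed.

### Previous proofs

A version of Theorem A is due to Alòs and Nualart [4]. For the Rosenblatt process, Tudor [10] obtained a decomposition assuming that the trace terms exist. Arras [2] obtained an Itô formula in the white noise sense for a class of entire functions.

The proof of Theorem B in [1] splits $J_\varepsilon$ into three pieces in the space of Hida distributions and proves that each piece converges. For the two divergence pieces, this requires convergence of singular integrals in vector-valued Sobolev norms. The proof uses mapping theorems for fractional integrals and Meyer's inequalities. Theorem A is proved separately.

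The most general treatment of the Rosenblatt case that I know is by Čoupek, Duncan and Pasik-Duncan [6]. They dispense with the white noise space, allow general integrands, and obtain an Itô formula for $C^3$ functions, which corresponds to $F\in C^2$ here. For the proof of their forward-to-divergence relation [6, Proposition 4], they refer to the argument of [1]. Both papers suggest an extension to Hermite processes of higher order without carrying it out.

### What is new

We never split $J_\varepsilon$ into divergence and trace pieces. By Taylor's formula, its limit is $\Phi(X_b)-\Phi(X_a)$, where $\Phi'=F$. This involves only two values of $X$, so we may compute it with any convenient approximation of $X$.

We replace $k_t$ by $\min(k_t,n)$. The paths become absolutely continuous, and every kernel in the computation increases with $n$. The formula then follows from Leibniz's rule and a limit of real numbers.

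This removes all three convergence proofs of [1], together with Hida distributions, fractional gradient operators and Meyer's inequalities. The only singular integral to evaluate is a beta integral. The same proof gives the formula for all $q$ (Theorem C), which to my knowledge is new for $q\ge3$.

The individual devices are classical. The Taylor argument is that of Russo and Vallois [9]. For Gaussian processes, regularising the kernel is a method of Alòs, Mazet and Nualart [3], and testing an Itô formula against exponentials is a method of Bender [5], also used in [1, 2]. No result of these papers is assumed below.

## 2. Preliminaries

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $\|\cdot\|$ for that of $L^2(\mathbb R^m)$. We write $\langle f,g\rangle=\int fg$ whenever the integral makes sense, and $D_hG=\langle DG,h\rangle$. The domain of $D^m$ in $L^2(\Omega)$ is $\mathbb D^{m,2}$. All processes are taken jointly measurable.

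### Textbook facts

Besides the closedness of $D$ and its product and chain rules, we use the following; see [8, Chapter 1] and [7, Chapter 2].

**(F1)** For symmetric $f\in L^2(\mathbb R^m)$, we have $E[I_m(f)^2]=m!\|f\|^2$. For $r<\infty$, the $L^r(\Omega)$ norms of $I_m(f)$ and of its Malliavin derivatives are at most $C_{m,r}\|f\|$. For $h\in L^2(\mathbb R)$,
$$D_hI_m(f)=mI_{m-1}\Big(\int f(\cdot,x)h(x)\,dx\Big).$$

**(F2)** Gaussian integration by parts: $E[G\,I_m(h^{\otimes m})]=E[D_h^mG]$ for $G\in\mathbb D^{m,2}$ and $h\in L^2(\mathbb R)$.

**(F3)** The variables $Z=e^{I_1(\xi)}$, $\xi\in C_c(\mathbb R)$, span a dense subspace of $L^2(\Omega)$. They have all moments, and $D^mZ=Z\xi^{\otimes m}$.

**(F4)** The Hilbert tensor product $L^2(\mathbb R^m)\otimes\mathbb D^{m,2}$ is contained in the domain of $\delta^m$.

To see (F4), let $u_\ell$ be the component of $u$ in the $\ell$-th chaos. Orthogonality of the chaoses and the Cauchy–Schwarz inequality give
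$$|E\langle D^mG,u\rangle|^2\le\|G\|_2^2\sum_\ell(\ell+m)^mE\|u_\ell\|^2 .$$
The series is finite for $u$ in the tensor product.

### The kernels

The beta integral gives $\langle k_s,k_t\rangle=\beta|t-s|^{-\gamma}$ for $s\ne t$. Hence, for $\phi\ge0$ and $0\le m\le q$, Tonelli's theorem gives

$$
\Big\|\int\phi(s)k_s^{\otimes m}\,ds\Big\|^2=\beta^m\iint\phi(s)\phi(u)|s-u|^{-m\gamma}\,ds\,du. \tag{1}
$$

We use three consequences. First, $\|X_t-X_s\|_2=|t-s|^H$.

Second, the operator

$$
K_m\phi=\int_a^b\phi(t)k_t^{\otimes m}\,dt
$$

is bounded from $L^2(a,b)$ to $L^2(\mathbb R^m)$. Indeed, apply (1) to $|\phi|$ and use $2|\phi(s)\phi(u)|\le\phi(s)^2+\phi(u)^2$ and $m\gamma<1$.

Third, for $0\le j\le q$ define

$$
g_{j,t}=\int_0^t\langle k_s,k_t\rangle^j\,k_s^{\otimes(q-j)}\,ds .
$$

Using (1), reversing time, and using symmetry, we get

$$
\|g_{j,t}\|^2=2\beta^{q+j}\int_0^tu^{-j\gamma}\int_0^uv^{-j\gamma}(u-v)^{-(q-j)\gamma}\,dv\,du=C_j\,t^{2-(q+j)\gamma}. \tag{2}
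$$

Since $q\gamma<1$, the inner beta integral is a finite constant times $u^{1-q\gamma}$, and $2-(q+j)\gamma>0$. Thus $\|g_{j,t}\|$ is bounded for $t\in[0,b]$.

## 3. One formula for all orders

For $0\le j\le q$ put

$$
Y_j(t)=\frac{c\,q!}{(q-j)!}\,I_{q-j}(g_{j,t}),\qquad
T_j(t)=\frac{d^j}{dz^j}\Big|_{z=0}F\Big(\sum_{i=0}^qY_i(t)\frac{z^i}{i!}\Big).
$$

Thus $Y_0=X$, and

$$
T_0=F(X),\qquad T_1=F'(X)Y_1,\qquad T_2=F'(X)Y_2+F''(X)Y_1^2 .
$$

Only these three are needed for Theorems A and B. In general, $T_j$ is a sum of terms $F^{(i)}(X)$, $i\le j$, multiplied by polynomials in $Y_1,\dots,Y_j$.

**Theorem C.** *Let $F\in C^q(\mathbb R)$ satisfy $|F^{(i)}|\le M$ for $0\le i\le q$, where either*

- *$M(x)=C(1+|x|)^N$ for some $N\ge0$, or*
- *$q=1$ and $M(x)=Ce^{\lambda x^2}$ with $0<\lambda<1/(4b^{2H})$.*

*Let $\Phi(x)=\int_0^xF$. Then $\|J_\varepsilon-(\Phi(X_b)-\Phi(X_a))\|_2=O(\varepsilon^{2H-1})$. Moreover,*

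$$
\Phi(X_b)-\Phi(X_a)=c\sum_{j=0}^q\binom qj\,\delta^{q-j}\Big(\int_a^bT_j(t)\,k_t^{\otimes(q-j)}\,dt\Big), \tag{3}
$$

*and every term is a well-defined element of $L^2(\Omega)$.*

**Proof.**

*Step 0: the growth condition.* Let $V$ range over the elements of the $q$-th chaos with $\|V\|_2\le b^H$. Then $M(V)$ is bounded in $L^p$ for some $p>2$. In the polynomial case this follows from (F1). In the Gaussian case, choose $p>2$ with $2p\lambda b^{2H}<1$. By Hölder's inequality, there is $r<\infty$ such that

$$
\|M(V)R\|_2\le C\|R\|_r\qquad\text{for all such $V$ and all $R\in L^r$.} \tag{4}
$$

This also justifies the rules of differentiation for our $F$. If $R$ is a polynomial in multiple integrals and exponentials $e^{I_1(\xi)}$, then $F^{(i)}(V)R\in\mathbb D^{q-i,2}$, and its derivatives are given by the product and chain rules. For $F\in C_c^\infty$ this is standard. In general, cut off and mollify $F$ so that the derivatives of order at most $q$ converge pointwise and stay bounded by a fixed multiple of $M$. Then use (4), dominated convergence and the closedness of $D$.

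*Step 1: the forward integral.* Put $\rho(x,y)=\Phi(y)-\Phi(x)-F(x)(y-x)$. For $0<\varepsilon<b-a$, telescoping gives

$$
J_\varepsilon=\Phi(X_b)-\frac1\varepsilon\int_a^{a+\varepsilon}\Phi(X_t)\,dt-\frac1\varepsilon\int_a^b\rho\big(X_t,X_{(t+\varepsilon)\wedge b}\big)\,dt .
$$

Between $x$ and $y$, both $|F|$ and $|F'|$ are at most $M(x)+M(y)$. So Taylor's formula, (4) and (F1) give, for $s,t\in[0,b]$,

$$
\|\Phi(X_t)-\Phi(X_s)\|_2\le C|t-s|^H,\qquad \|\rho(X_s,X_t)\|_2\le C|t-s|^{2H}.
$$

Therefore $\|J_\varepsilon-(\Phi(X_b)-\Phi(X_a))\|_2\le C(\varepsilon^H+\varepsilon^{2H-1})$. This proves the first assertion.

*Step 2: the formula for a truncated kernel.* Let $k_t^n=\min(k_t,n)$. Define $g^n_{j,t}$, $X^n$, $Y^n_j$ and $T^n_j$ by replacing $k$ with $k^n$ throughout, keeping the same $c$. Since $0\le g^n_{j,t}\le g_{j,t}$, we have $\|X_t^n\|_2\le b^H$ for $t\le b$. So Step 0 applies to $V=X_t^n$.

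The functions $k_t^n$ are translates of one function in $L^2(\mathbb R)$, so $t\mapsto k_t^n$ is continuous in $L^2(\mathbb R)$. The bounded operator $I_q$ therefore commutes with the time integral:

$$
X_t^n=c\int_0^tI_q\big((k_s^n)^{\otimes q}\big)\,ds .
$$

This version of $X^n$ has absolutely continuous paths, and the ordinary chain rule gives

$$
\Phi(X_b^n)-\Phi(X_a^n)=c\int_a^bF(X_t^n)\,I_q\big((k_t^n)^{\otimes q}\big)\,dt. \tag{5}
$$

Fix $t$ and let $h=k_t^n$. By (F1), $D_hY_j^n(t)=Y^n_{j+1}(t)$ for $j<q$. Since $D_h$ obeys the same product and chain rules as $d/dz$, it follows that $D_h^jF(X_t^n)=T_j^n(t)$ for $j\le q$.

Let $Z=e^{I_1(\xi)}$ with $\xi\in C_c(\mathbb R)$. By (F2) and Leibniz's rule,

$$
E\big[ZF(X_t^n)I_q(h^{\otimes q})\big]=E\big[D_h^q\big(ZF(X_t^n)\big)\big]=\sum_{j=0}^q\binom qj\langle\xi,h\rangle^{q-j}E[ZT_j^n(t)] .
$$

Multiply (5) by $Z$ and take expectations. Fubini's theorem applies by (4), and we obtain

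$$
E\big[Z\big(\Phi(X_b^n)-\Phi(X_a^n)\big)\big]=c\sum_{j=0}^q\binom qj\int_a^b\langle\xi,k_t^n\rangle^{q-j}\,E[ZT_j^n(t)]\,dt. \tag{6}
$$

*Step 3: removing the truncation.* By monotone convergence, $g^n_{j,t}\uparrow g_{j,t}$ pointwise. By (2), the convergence also holds in $L^2$. So (F1) shows that $Y_j^n(t)\to Y_j(t)$ in $L^2(\Omega)$, with each moment bounded uniformly in $n$ and $t\le b$.

By continuity of $\Phi,F,\dots,F^{(q)}$, we get $T_j^n(t)\to T_j(t)$ and $\Phi(X_t^n)\to\Phi(X_t)$ in probability. By (4) and $|\Phi(x)|\le|x|M(x)$, these variables are bounded in $L^2(\Omega)$, uniformly in $n$ and $t\le b$. Their products with $Z$ are thus uniformly integrable. Hence the expectations in (6) converge and are uniformly bounded.

Also $\langle\xi,k_t^n\rangle\to\langle\xi,k_t\rangle$. These numbers are dominated by $\langle|\xi|,k_t\rangle$, which is bounded on $[a,b]$ because $k_0$ is locally integrable. Dominated convergence now shows that (6) holds without the superscripts $n$. Since $D^mZ=Z\xi^{\otimes m}$, Fubini's theorem lets us write the result as

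$$
E\big[Z\big(\Phi(X_b)-\Phi(X_a)\big)\big]=c\sum_{j=0}^q\binom qj\,E\big\langle D^{q-j}Z,\;K_{q-j}T_j\big\rangle. \tag{7}
$$

*Step 4: duality.* Let $m=q-j$. By Step 0, each Malliavin derivative of $T_j(t)$ of order at most $m$ is a finite sum of terms $F^{(i)}(X_t)R$ with $i\le q$. Here $R$ is a (tensor) product of the variables $Y_\ell(t)$ and their Malliavin derivatives. By (F1), (2) and (4), these terms are bounded in $L^2$ uniformly in $t\le b$. Thus

$$
T_j\in L^2\big((a,b);\mathbb D^{m,2}\big)=L^2(a,b)\otimes\mathbb D^{m,2}.
$$

The bounded operator $K_m$ acts only on the first factor, so $K_mT_j\in L^2(\mathbb R^m)\otimes\mathbb D^{m,2}$. By (F4), $\delta^m(K_mT_j)$ exists in $L^2(\Omega)$, and

$$
E\langle D^mZ,K_mT_j\rangle=E[Z\,\delta^m(K_mT_j)].
$$

So (7) says that the two sides of (3) have the same inner product with every $Z$. By (F3), they are equal. ∎

## 4. Proofs of Theorems A and B

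For every $q$, the choice of $c$ gives

$$
c\,Y_q(t)=q!\,c^2\beta^q\int_0^t(t-s)^{2H-2}\,ds=Ht^{2H-1}. \tag{8}
$$

**Proof of Theorem A.** Take $q=1$ in Theorem C. By (8), $cT_1(t)=Ht^{2H-1}F'(X_t)$, so (3) is the stated formula. ∎

**Proof of Theorem B.** Take $q=2$. Then $\gamma=1-H$, $c\beta=\sigma$ and $g_{1,t}=\beta l_t$. Hence $Y_1(t)=2\sigma I_1(l_t)$, and the terms $j=0$ and $j=1$ of (3) are the two divergence terms of Theorem B.

By (8) and the identity $I_1(l_t)^2=I_2(l_t^{\otimes2})+\|l_t\|^2$, the term $j=2$ is the integral over $(a,b)$ of

$$
cT_2(t)=Ht^{2H-1}F'(X_t)+4c\sigma^2I_2(l_t^{\otimes2})F''(X_t)+4c\sigma^2\|l_t\|^2F''(X_t).
$$

By (2), $4c\sigma^2\|l_t\|^2=\theta\,t^{3H-1}$ for a constant $\theta$ depending only on $H$.

To find $\theta$, apply (3) with $F(x)=x^2$ and $(a,b)=(0,1)$, and take expectations. The divergences, $X_t$ and $I_2(l_t^{\otimes2})$ are centred, so

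$$
\tfrac13E[X_1^3]=2\theta\int_0^1t^{3H-1}\,dt=\frac{2\theta}{3H}.
$$

Thus $\theta=\frac H2\kappa_3(X_1)$. ∎

**Remarks.**

1. Formula (3) is itself an Itô formula for $\Phi$. It therefore also contains the two Itô formulas stated as corollaries in [1].
2. For $1\le m\le q$, the operator $\delta^mK_m$ is, up to a constant, the Skorokhod integral against the Hermite process of order $m$ and Hurst index $1-m(1-H)/q$. So (3) involves Hermite integrators of orders up to $q$ and derivatives of $\Phi$ up to order $q+1$. For functions of the process itself, this is the structure conjectured in the introduction of [6].
3. Step 1 uses that the integrand has the form $F(X_t)$, as it does in both theorems of [1]. We make no claim about the more general integrands of [6].
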